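\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,tikz,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{conj}[thr]{Conjecture}
\newtheorem{q}[thr]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thr]{Remark}

\newcommand{\av}{\operatorname{av}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand*{\abs}[1]{\lvert #1\rvert}

\title{On the local maxima of the mean subtree order of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cameron and Mol conjectured that the mean subtree order of every connected graph other than a clique can be increased by adding a suitable edge. We disprove this in a strong form. There is a constant $c>0$ such that, for every large $n$, there is a $2$-connected graph of order $n$ and size $o(n^2)$ whose mean subtree order drops whenever between $1$ and $n^c$ edges are added.
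We also settle three further problems of Cambie, Jooken and Wagner. Contracting an edge can increase the mean subtree order by a linear amount, the mean subtree order can fall below the average size of a connected vertex set by a linear amount, and the latter average is not maximised by a tree when $n$ is large.
\end{abstract}

\section{Introduction}

A subtree of a graph $G$ is a subgraph, induced or not, that is a tree. The average number of vertices in a subtree is the mean subtree order $\mu(G)$. This parameter goes back to Jamison~\cite{J83,J84} for trees and to Chin, Gordon, MacPhee and Vincent~\cite{CGMV} for general graphs. Much of the work on general graphs has been driven by the question of how $\mu$ responds to additional edges. It was conjectured in~\cite[Conj.~7.4]{CGMV} that every new edge increases $\mu$. Cameron and Mol~\cite{CM} found counterexamples and proposed the following replacement.

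\begin{conj}[{\cite[Conj.~1.2]{CM}}]\label{conj:CM}
Every connected graph $G$ that is not complete has two non-adjacent vertices $u,v$ with $\mu(G+uv)>\mu(G)$.
\end{conj}

They proved the conjecture for trees, and showed that it becomes true if one may double an existing edge. Its main consequence, that $K_n$ has the largest mean subtree order among graphs of order $n$, is now a theorem; see Cambie, Jooken and Wagner~\cite{CJW} and Chen, Jin, Li and Ma~\cite{CJLM}. Both papers leave Conjecture~\ref{conj:CM} open. In the opposite direction, for every $k$ there are graphs in which \emph{some} set of $k$ new edges decreases $\mu$~\cite{CCHT,CWL}. The closest approach to a counterexample is the barbell of~\cite{CJW}, in which all new edges outside a single isomorphism class decrease $\mu$.

Our main result is that Conjecture~\ref{conj:CM} is false, and remains false if one may add polynomially many edges at once. For a set $F$ of non-edges of $G$, we write $G+F$ for the graph obtained by adding them.

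\begin{thr}\label{thr:main}
There is a constant $c>0$ with the following property. For every sufficiently large $n$, there is a $2$-connected graph $G$ of order $n$ and size $o(n^2)$ such that
\[\mu(G+F)<\mu(G)\]
for every set $F$ of non-edges of $G$ with $1\le\abs F\le n^c$.
\end{thr}

The proof is given in Section~\ref{sec:necklace}. The good edge of the barbell joins a clique to the path that leaves it, and its gain is very small. We turn this gain into a loss by removing from each clique the edge between the two vertices at which it is attached. To avoid having ends, we arrange many such near-cliques in a cycle. Deleting an edge of the resulting graph also decreases $\mu$ (Remark~\ref{rem:deletion}).

We next consider contraction. Jamison~\cite{J84} conjectured that contracting an edge of a tree lowers $\mu$ by at least $\frac13$, and this was confirmed in~\cite{LXWW,W24}. The following extension was proposed in~\cite{CJW}, where the case of a bridge is singled out.

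\begin{conj}[\cite{CJW}]\label{conj:contr}
If $e$ is an edge of a connected graph $G$, then $\mu(G)-\mu(G/e)\ge\frac13$, and equality holds only for paths.
\end{conj}

In Section~\ref{sec:contr} we show that the difference can be negative and of linear size, even for a bridge.

\begin{thr}\label{thr:contr}
For infinitely many $n$, there is a connected unicyclic graph $G$ of order $n$ with a pendant edge $e$ such that $\mu(G/e)-\mu(G)=\left(\frac1{360}+o(1)\right)n$.
\end{thr}

The last two problems concern the average size $\av(G)$ of a connected set, i.e., of a non-empty vertex set that induces a connected subgraph. It agrees with $\mu$ on trees, and its minimum over connected graphs of given order is attained by the path~\cite{H22,V22}.

\begin{q}[\cite{CJW}]\label{q:av}
\leavevmode
\begin{enumerate}[(i)]
\item Does every connected graph $G$ satisfy $\mu(G)\ge\av(G)$?
\item Must a connected graph that maximises $\av$ for its order be a tree?
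\end{enumerate}
\end{q}

Both answers are negative, as we prove in Sections~\ref{sec:muav} and~\ref{sec:maxav}.

\begin{thr}\label{thr:muav}
There is a constant $c>0$ such that, for infinitely many $n$, some connected graph $G$ of order $n$ satisfies $\mu(G)\le\av(G)-cn$.
\end{thr}

\begin{thr}\label{thr:maxav}
There are connected graphs $G$ of every large order $n$ with $\av(G)\ge n-\frac83\log_3n-O(1)$. Consequently, for large $n$ no tree maximises $\av$ among connected graphs of order $n$.
\end{thr}

One conjecture from the introduction of~\cite{CJW} is not settled here. It states that every connected graph other than a tree has a non-bridge edge whose deletion decreases $\mu$.

It will be convenient to count the vertices that a subtree omits. We call $\df(G)=\abs{V(G)}-\mu(G)$ the \emph{deficiency} of $G$.

\section{A necklace of near-cliques is a local maximum}\label{sec:necklace}

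Let $n$ be large, and set $w=\lfloor n^{1/20}\rfloor$ and $m=\lfloor n/(w+1)\rfloor$, so that $m=\Theta(w^{19})$. A \emph{bead} is a complete graph with one edge removed, and the ends of the missing edge are its \emph{terminals}. Take disjoint beads $B_1,\dots,B_m$, where $B_i$ has terminals $s_i,t_i$. Add $m$ vertices $p_1,\dots,p_m$, called \emph{junctions}, and join $p_i$ to $t_i$ and $s_{i+1}$, with indices modulo $m$ (see Figure~\ref{fig:necklace}). We let $n-m(w+1)\le w$ of the beads have order $w+1$ and the others order $w$. The resulting graph $G$ is $2$-connected and has order $n$ and size $O(nw)=o(n^2)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \x in {0,4,8}{
 \draw (\x-1,0)--(\x,0)--(\x+1,0.8)--(\x+2,0)--(\x+3,0);
 \draw (\x,0)--(\x+1,-0.8)--(\x+2,0);
 \draw (\x+1,0.8)--(\x+1,-0.8);
 \foreach \a/\b in {0/0,1/0.8,1/-0.8,2/0}{\fill (\x+\a,\b) circle (0.09);}
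}
\draw[dashed] (-2,0)--(-1,0) (11,0)--(12,0);
\foreach \x in {-1,3,7,11}{\draw[fill=white] (\x,0) circle (0.1);}
\node at (3,-0.4) {$p_{i-1}$};\node at (7,-0.4) {$p_i$};
\node at (3.9,0.35) {$s_i$};\node at (6.1,0.35) {$t_i$};
\node at (5,1.2) {$B_i$};
\end{tikzpicture}
\caption{Part of the necklace $G$, drawn with beads of order $4$.}\label{fig:necklace}
\end{figure}

Let $k=\lfloor w^\varepsilon\rfloor$, where $\varepsilon>0$ is a sufficiently small absolute constant. Throughout this section, $F$ is a possibly empty set of at most $k$ non-edges of $G$, and $H=G+F$. Our aim is to show that $\df(H)>\df(G)$ if $F\ne\emptyset$. Implied constants are absolute, and $O^*(x)$ stands for $O(k^Cx)$ with an absolute constant $C$ that does not depend on $\varepsilon$.

An edge of $H$ is \emph{outer} if it does not lie inside a bead. The \emph{skeleton} $\Gamma$ is the multigraph obtained from $H$ by contracting each bead $B_i$ to a \emph{node} $z_i$ and keeping all outer edges. It consists of the cycle $z_1p_1z_2p_2\cdots z_mp_m$ and at most $k$ added edges. Let $\Omega$ be the set of subtrees of $H$ that meet every bead.

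\begin{lem}\label{lem:omega}
The proportion of subtrees of $H$ that are not in $\Omega$ is $w^{-\omega(1)}$. Every tree in $\Omega$ omits at most $k+1$ junctions and at most $2k+2$ outer edges.
\end{lem}

\begin{proof}
Let $T$ be a subtree that avoids a bead $B$. Extend it by a shortest path to $B$ and by one of the at least $w^{w-3}$ spanning trees of $B$. The new subtree and the first edge of the path determine $T$. So the proportion of subtrees avoiding $B$ is at most $nw^{3-w}$, and summing over the beads gives the first statement.

Now suppose that $T\in\Omega$ omits $J$ junctions and $U$ outer edges. Its image in $\Gamma$ is connected and has $2m-J$ vertices, so $2m+k-U\ge 2m-J-1$. Since also $U\ge2J$, we obtain $J\le k+1$ and $U\le2k+2$.
\end{proof}

From now on, $T$ is a uniformly random element of $\Omega$. By Lemma~\ref{lem:omega}, the expected number of vertices omitted by $T$ differs from $\df(H)$ by at most $w^{-\omega(1)}$.

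\subsection{The vertices omitted in a bead}

Fix a bead $B$ with terminals $s,t$, and let $D_B$ be the number of its vertices that $T$ omits. The \emph{exterior} of $T$ at $B$ is the forest $X$ formed by the edges of $T$ that do not lie inside $B$, together with their ends. Every component of $X$ meets $B$. The components therefore partition $A=V(X)\cap V(B)$ into \emph{groups}, say of sizes $a_1,\dots,a_g$. We write
\[a=\abs A\qquad\text{and}\qquad b=a-g,\]
and note that $1\le a\le k+2$. The part of $T$ inside $B$ has $b+1$ components, and we call $B$ \emph{split} if $b\ge1$. The exterior is \emph{standard} if $A=\{s,t\}$, $b=0$ and $st\notin F$.

The number of vertices omitted by a subtree of a large clique is asymptotically Poisson with mean $1/e$ (see~\cite{CGMV,W21}). The next lemma describes how the mean depends on the exterior. Its last statement is the reason for removing the edge $st$.

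\begin{lem}\label{lem:bead}
There is a number $L(B)$, depending only on the order $\abs B$, such that the following hold for every exterior $X$ at $B$.
\begin{enumerate}[(i)]
\item\label{b:count} The number of trees in $\Omega$ with exterior $X$ is $\Theta\big(\abs B^{\abs B-b-2}a_1\cdots a_g\big)$. Each vertex of $B$ is omitted by a proportion $O(1/w)$ of them.
\item\label{b:crude} We have $\E(D_B\mid X)=L(B)+O^*(1/w)$, and $\E(D_B\mid X)=L(B)$ if $X$ is standard.
\item\label{b:fine} If $g\le2$, then $\E(D_B\mid X)\ge L(B)-O^*(w^{-2})$. If in addition $b=0$ and $X$ is not standard, then $\E(D_B\mid X)\ge L(B)+\frac1{2w^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
We assume that $\abs B=w$; the case $\abs B=w+1$ is identical. We use the following form of Cayley's formula~\cite{Moon}: a spanning forest of $K_r$ with components of orders $n_1,\dots,n_h$ is contained in $r^{h-2}n_1\cdots n_h$ spanning trees.

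Fix a set of $j$ vertices of $V(B)\setminus A$ to be omitted, and let $r=w-j$. Regard each remaining vertex outside $A$ as a group of size $1$. If the edge $st$ were available, there would be $r^{r-b-2}a_1\cdots a_g$ ways to complete $X$ to a tree. If $s$ and $t$ are both present and lie in different groups, of sizes $a_s$ and $a_t$, then a proportion $(1/a_s+1/a_t)/r$ of these completions use $st$. Set $\gamma=0$ if $st\in F$ or if $s,t$ lie in the same group, and $\gamma=1/a_s+1/a_t$ otherwise. Let $\pi_j$ be the probability that a random $j$-subset of $V(B)\setminus A$ contains neither $s$ nor $t$. Then the number of trees with exterior $X$ and $D_B=j$ is
\begin{equation}\label{eq:W}
W_j=W_j'\Big(1-\frac{\gamma\pi_j}{w-j}\Big),\qquad\text{where }W_j'=a_1\cdots a_g\binom{w-a}{j}(w-j)^{w-j-b-2}.
\end{equation}
For $r=w-j>a$, we have $1-a/r\le(1-1/r)^b$, and hence
\[\frac{W'_{j+1}}{W'_j}=\frac1{j+1}\Big(1-\frac ar\Big)\Big(1-\frac1r\Big)^{r-b-3}\le\frac1{j+1}\Big(1-\frac1r\Big)^{r-3}\le\frac2{j+1}.\]
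Thus $W_j\le W_j'\le W_0'2^j/j!$, while $W_0\ge(1-2/w)W'_0$. This gives the count in~\ref{b:count}. A given vertex is omitted by at most $\sum_jW_j'\,j/(w-a)=O(W_0/w)$ of the trees, which completes~\ref{b:count}. The same bound shows that the terms with $j>\log^2w$ affect any fixed moment of $D_B$ by only $w^{-\omega(1)}$. We therefore restrict to $j\le\log^2w$.

For a standard exterior we have $a=2$, $b=0$, $\gamma=2$ and $\pi_j=1$. Write $W_j^0$ for the corresponding weights, and let $L(B)$ and $\sigma^2$ be the mean and variance of the distribution that they define (before the restriction on $j$). For fixed $j$, we have $W^0_{j+1}/W^0_j\to1/(e(j+1))$ as $w\to\infty$. By dominated convergence, $\sigma^2\to1/e$.

For a general exterior, set $h_j=(W_j/W_0)/(W_j^0/W_0^0)$. Then~\eqref{eq:W} gives
\begin{equation}\label{eq:h}
h_j=\prod_{i=0}^{j-1}\frac{w-a-i}{w-2-i}\cdot\Big(1-\frac jw\Big)^{-b}\cdot\frac{1-\gamma\pi_j/(w-j)}{1-\gamma/w}\cdot\frac{1-2/w}{1-2/(w-j)}.
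\end{equation}
The standard distribution has bounded third moment. So an expansion $h_j=1+\theta j+O(\eta j^2)$, with $\theta,\eta=o(1)$, implies
\begin{equation}\label{eq:tilt}
\E(D_B\mid X)=L(B)+\theta\sigma^2+O\big(\eta+\theta^2+w^{-4}\big).
\end{equation}
Let $\nu$ be the number of terminals outside $A$. Then $\pi_j=1-\nu j/w+O^*(j^2/w^2)$, and
\[\frac{1-\gamma\pi_j/(w-j)}{1-\gamma/w}=1-\frac{\gamma(1-\nu)j}{w^2}+O^*\Big(\frac{j^2}{w^3}\Big).\]
The last factor of~\eqref{eq:h} is $1+2j/w^2+O(j^2/w^3)$. As $b+2-a=2-g$, it follows that
\[h_j=1+\frac{(2-g)j}{w}+O^*\Big(\frac{j^2}{w^2}\Big).\]
By~\eqref{eq:tilt}, this proves~\ref{b:crude}, the first statement of~\ref{b:fine}, and also the second statement when $g=1$.

Finally, let $g=2$ and $b=0$. The first two factors of~\eqref{eq:h} are now equal to $1$, so
\[h_j=1+\frac{(2-\gamma(1-\nu))j}{w^2}+O^*\Big(\frac{j^2}{w^3}\Big).\]
If $X$ is not standard, then $\gamma=0$ or $\nu\ge1$, so $2-\gamma(1-\nu)\ge2$. Hence $\E(D_B\mid X)\ge L(B)+2\sigma^2/w^2-O^*(w^{-3})$, and we are done because $2/e>1/2$.
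\end{proof}

Up to a small error, the deficiency can now be read off from the skeleton. Let $S$ be a uniformly random subtree of $\Gamma$ containing all nodes, and let $J(S)$ be the number of junctions that it omits.

\begin{lem}\label{lem:skeleton}
The expected number of split beads is $O^*(1/w)$, and
\[\df(H)=\sum_{i=1}^mL(B_i)+\E J(S)+O^*(1/w).\]
\end{lem}

\begin{proof}
Let $X$ be an exterior at $B$ with $b\ge1$. Some path in $X$ joins two vertices of $A$, and its first edge $f$ is an outer edge at $B$. Delete $f$, and discard its end in $B$ if that vertex becomes isolated. The result is an exterior $X'$ with the same vertices outside $B$. The parameter $b$ has dropped by $1$, and the product of the group sizes has dropped by a factor of at most $2$. By Lemma~\ref{lem:bead}\ref{b:count}, the number of trees with exterior $X$ is $O(1/w)$ times the number with exterior $X'$. The latter trees avoid $f$, and the pair $(X',f)$ determines $X$. Therefore
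\[\Pb(B\text{ is split})\le O(1/w)\sum_{f}\Pb(f\notin T),\]
where $f$ runs over the outer edges at $B$. Summing over the beads and applying Lemma~\ref{lem:omega} proves the first statement.

The exterior at $B$ is standard unless $B$ contains an end of an edge of $F$, some outer edge at $B$ is missing from $T$, or $B$ is split. The expected number of such beads is $O^*(1)$. By Lemma~\ref{lem:bead}\ref{b:crude}, we get $\sum_i\E D_{B_i}=\sum_iL(B_i)+O^*(1/w)$.

Call $T$ \emph{tidy} if no bead is split and $T$ contains every bead vertex that is incident with an outer edge of $H$. If the bead vertex $v$ is incident with the outer edge $f$, then Lemma~\ref{lem:bead}\ref{b:count} gives $\Pb(v\notin T)\le O(1/w)\Pb(f\notin T)$. So $T$ is tidy with probability $1-O^*(1/w)$. A tidy tree is specified by independent choices: a subtree of $\Gamma$ containing all nodes, and in each bead a subtree containing all vertices incident with outer edges of $H$. Conditioned on being tidy, $T$ thus has an image in $\Gamma$ that is distributed as $S$. Since $T$ omits at most $k+1$ junctions, it omits $\E J(S)+O^*(1/w)$ of them on average.
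\end{proof}

If $F=\emptyset$, then $\Gamma$ is a cycle. There are $3m$ choices for $S$, of which $m$ omit a junction. Hence
\begin{equation}\label{eq:defG}
\df(G)=\sum_{i=1}^mL(B_i)+\frac13+O(1/w).
\end{equation}

The \emph{unit} $U_i$ is the subgraph of $H$ induced by $V(B_i)\cup\{p_{i-1},p_i\}$. An edge of $F$ is \emph{local} if it lies in a unit, and a \emph{jump} otherwise. Equivalently, a jump is an outer edge such that both arcs between its ends, on the cycle of $\Gamma$, have a junction in their interior. We treat the two types separately.

\subsection{Adding a jump}

\begin{prop}\label{prop:jump}
If $F$ contains a jump, then $\df(H)>\df(G)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:skeleton} and~\eqref{eq:defG}, it suffices to show that
\begin{equation}\label{eq:jump}
\E J(S)\ge\frac13+c_0k^{-7}-O^*(1/m)
\end{equation}
for an absolute constant $c_0>0$. Indeed, $c_0k^{-7}$ exceeds any $O^*(1/w)$ error if $\varepsilon$ is small enough.

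Call a junction \emph{plain} if it is not incident with an added edge. At most $2k$ junctions are not plain, and at most $5k$ edges of $\Gamma$ are not incident with a plain junction. A plain junction is \emph{broken} if $S$ does not contain both of its edges. A broken junction is either omitted or attached as a leaf to one of its two nodes, and these three states are equally likely given the rest of $S$. Let $\beta$ be the number of broken plain junctions and $\beta'$ the number of omitted junctions that are not plain. Then $\E J(S)=\E\beta/3+\E\beta'$.

Let $\A_0$ be the class of trees with $\beta=0$, let $\A_1$ be the class with $\beta=1$ and $\beta'=0$, and let $\A_2$ consist of all other choices for $S$. Then
\[\E J(S)\ge\frac{\Pb(\A_1)+2\Pb(\A_2)}3=\frac{1-\Pb(\A_0)+\Pb(\A_2)}3.\]
So~\eqref{eq:jump} follows from the two estimates $\Pb(\A_0)=O(k^2/m)$ and $\abs{\A_1}=O(k^7\abs{\A_2})$.

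For the first estimate, fix a subpath $Q$ of the cycle that joins two nodes, contains at least $m/(4k)$ junctions, and has no interior vertex incident with an added edge. Every $S\in\A_0$ contains $Q$, and removing the interior of $Q$ leaves two components. Along the rest of the cycle there are consecutive nodes $z_i,z_{i+1}$ in different components, and $p_i$ cannot be plain. Join the two components by adding one or both of the cycle edges at $p_i$. Then restore the interior of $Q$, except for one arbitrarily chosen junction. This produces at least $m/(4k)$ subtrees containing all nodes. Each of them determines $S$ once the edges added at $p_i$ are known, for which there are at most $6k$ possibilities. Hence $\Pb(\A_0)=O(k^2/m)$.

For the second estimate, note that in one third of the trees $S\in\A_1$ the broken junction $p$ is omitted. Such an $S$ is a spanning tree of $\Gamma-p$. The remainder of the cycle is a Hamiltonian path $P$ of $\Gamma-p$. Since $p$ is plain, a given jump is an edge of $\Gamma-p$; let $M$ be the block containing it. The vertices of $M$ form an interval of $P$, and the interior vertices of this interval have no neighbours outside $M$. In particular, they are not cut vertices of $\Gamma-p$.

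By the definition of a jump, the interval has $h\ge1$ interior junctions, and it has at most $2h+3$ vertices. As $S$ induces a spanning tree of $M$, the degrees of these junctions in $S$ add up to at most
\[2(\abs M-1)-(\abs M-h)\le3h+1\le4h.\]
So one of them, say $p'$, has degree at most $4$ in $S$. Delete $p'$ from $S$ and reconnect the components with at most three edges of $\Gamma-p-p'$. These edges are not in $S$, so they are not incident with plain junctions. The new tree omits exactly the junctions $p$ and $p'$, and therefore lies in $\A_2$. To recover $S$ from it, we specify which omitted junction is $p'$, the at most three new edges, and the at most four deleted edges at $p'$. There are $O(k^7)$ ways to do so, as required.
\end{proof}

\subsection{Adding local edges}

\begin{prop}\label{prop:local}
If $F\ne\emptyset$ and all edges of $F$ are local, then $\df(H)>\df(G)$.
\end{prop}

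\begin{proof}
Every edge of $H$ now lies in exactly one unit. We first show that only the units containing an edge of $F$ matter.

Call $U_i$ \emph{intact} if $T\cap U_i$ is a tree containing $p_{i-1}$ and $p_i$. Since $T$ is a tree that meets every bead, it has exactly one of the following $2m$ \emph{defects}.
\begin{itemize}
\item For some $i$, the forest $T\cap U_i$ has two components, one containing $p_{i-1}$ and the other $p_i$. All other units are intact.
\item Some junction $p_i$ is omitted, and $T\cap U_i$ and $T\cap U_{i+1}$ are trees containing $p_{i-1}$ and $p_{i+1}$, respectively. All other units are intact.
\end{itemize}
Given the defect, the pieces $T\cap U_i$ are chosen independently, subject to each meeting its bead. Let $c_i$ be the number of intact pieces in $U_i$, and let $\ell_i$ be the average number of vertices of $B_i$ that they omit. Write the number of trees with defect $d$ as $q_d\prod_ic_i$, and the average number of vertices that they omit as $\sum_i\ell_i+\rho_d$. Then
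\begin{equation}\label{eq:product}
\df(H)=\sum_{i=1}^m\ell_i+\frac{\sum_dq_d\rho_d}{\sum_dq_d}+O(w^{-4}).
\end{equation}
Here $q_d$ and $\rho_d$ depend only on the one or two units involved in $d$, and $\rho_d=O(w)$.

A unit has diameter at most $4$, so any piece can be made intact by adding a path with at most four edges. An intact piece has at most $w+2$ edges, so it arises in $O(w^4)$ ways. Thus $q_d=O(w^8)$. On the other hand, if $U_i$ contains no edge of $F$, then deleting $t_ip_i$ from the intact pieces shows that $q_d\ge1$ for the defect of the first kind at $i$. Hence $\sum_dq_d\ge m-k$.

These bounds have two consequences. First, passing from $G$ to $H$ affects at most $3k$ defects, so the fraction in~\eqref{eq:product} changes by $O^*(w^9/m)$. Second, a given unit fails to be intact with probability $O(w^8/m)$, so $\ell_i=\E D_{B_i}+O(w^9/m)$. In $G$, an intact unit has a standard exterior at its bead, so $\ell_i=L(B_i)$. Writing $I$ for the non-empty set of indices $i$ such that $U_i$ contains an edge of $F$, we conclude that
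\begin{equation}\label{eq:localsum}
\df(H)-\df(G)=\sum_{i\in I}\big(\E D_{B_i}-L(B_i)\big)+O^*(w^{-4}).
\end{equation}

Fix $i\in I$, and let $\alpha$ be the probability that the exterior at $B_i$ is not standard. Every edge leaving $B_i$ ends in $p_{i-1}$ or $p_i$, so each component of the exterior contains one of these two vertices, and $g\le2$. By Lemma~\ref{lem:skeleton}, the bead $B_i$ is split with probability $O^*(1/w)$. Hence Lemma~\ref{lem:bead}\ref{b:crude} and~\ref{b:fine} give
\begin{equation}\label{eq:alpha}
\E D_{B_i}-L(B_i)\ge\frac{\alpha}{2w^2}-O^*(w^{-3}).
\end{equation}

We claim that $\alpha\ge\frac13-O(1/w)$. If $s_it_i\in F$, then $\alpha=1$. Otherwise, by symmetry, we may assume that $F$ contains an edge $p_ix$ with $x=p_{i-1}$ or $x\in V(B_i)\setminus\{t_i\}$. Suppose that $T$ has a standard exterior at $B_i$. Then $T\cap B_i$ is a tree, and exactly two edges of $T$ leave $B_i$, matching $\{s_i,t_i\}$ to $\{p_{i-1},p_i\}$. By Lemma~\ref{lem:bead}\ref{b:count}, all but a proportion $O(1/w)$ of these trees contain $x$. Given such a tree, replace $p_it_i$ by $p_ix$ if $p_it_i\in T$, and replace $p_is_i$ by $p_it_i$ otherwise. The result is a tree in $\Omega$ whose exterior at $B_i$ misses a terminal, and so is not standard. Each of the two replacements is injective. Therefore $(1-\alpha)(1-O(1/w))\le2\alpha$, which proves the claim.

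Substituting into~\eqref{eq:alpha} and~\eqref{eq:localsum}, we obtain
\[\df(H)-\df(G)\ge\frac1{6w^2}-O^*(w^{-3})>0.\qedhere\]
\end{proof}

Propositions~\ref{prop:jump} and~\ref{prop:local} show that $\mu(G+F)<\mu(G)$ whenever $1\le\abs F\le k$. Since $k\ge n^{\varepsilon/21}$ for large $n$, Theorem~\ref{thr:main} follows.

\begin{remark}\label{rem:deletion}
Deleting any edge $f$ of $G$ also decreases $\mu$. If $f$ is an outer edge, then a junction becomes a leaf and is omitted with probability at least $\frac12$. All but two beads have a standard exterior, so the beads still contribute $\sum_iL(B_i)+O(1/w)$, and we can compare with~\eqref{eq:defG}.

If $f$ lies in a bead $B_i$, say of order $w$, then~\eqref{eq:product} remains valid and its fraction changes by $O(w^9/m)$. By the matrix-tree theorem, the weight $W_j^0$ is multiplied by
\[1-\frac{2-3/r}{w-2}\qquad\text{or}\qquad1-\frac{2(r-2)(r-3)}{r(w-2)(w-3)},\qquad r=w-j,\]
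according as $f$ contains a terminal or not. As in~\eqref{eq:tilt}, the mean $\ell_i$ increases by $(3/e+o(1))w^{-3}$ or $(2/e+o(1))w^{-2}$, respectively.
\end{remark}

\section{Contracting an edge can increase the mean subtree order}\label{sec:contr}

In this section and the next, we attach many leaves to a vertex to ensure that almost all subtrees contain it, a device used in~\cite{MO,CM}. The graph below is a variation on the modified double broom of~\cite{CJW}, which has a vertex whose local mean subtree order is less than the global one. Attaching a leaf to such a vertex gives more weight to the smaller subtrees.

\begin{proof}[Proof of Theorem~\ref{thr:contr}]
Join two vertices $x,y$ by internally disjoint paths of lengths $2a$ and $6a$, and attach $\ell=\lceil3\log_2a\rceil$ leaves to each of $x$ and $y$. Let $v$ be the midpoint of the shorter path, and attach one more leaf $u$ by the edge $e=uv$. The resulting graph $G$ has order $n\sim8a$, and $G/e$ is isomorphic to $G-u$.

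In both graphs, at least $2^{2\ell}$ subtrees contain $x$ and $y$, and only $O(a^22^\ell)$ do not. The latter change the deficiency by $o(a)$, and the leaves contribute $O(\log a)$. A subtree containing $x$ and $y$ includes one of the two paths entirely and misses a non-empty interval of edges in the other, which we call its gap. A path of length $h$ has $(1+o(1))h^2/2$ possible gaps, which omit $(1+o(1))h^3/6$ vertices in total. The leading terms in our case are as follows.
\[
\begin{array}{lcc}
\text{gap}&\text{number}&\text{total of omitted vertices}\\\hline
\text{in the long path}&18a^2&36a^3\\
\text{in the short path, not omitting }v&a^2&a^3/3\\
\text{in the short path, omitting }v&a^2&a^3
\end{array}
\]
In $G/e$, all gaps occur equally often. In $G$, those in the first two rows occur twice as often as those in the third, since $u$ may be added. Hence
\[\df(G/e)\sim\frac{36+\frac13+1}{18+1+1}\,a=\frac{28a}{15}\qquad\text{and}\qquad\df(G)\sim\frac{72+\frac23+1}{36+2+1}\,a=\frac{17a}9.\]
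It follows that $\mu(G/e)-\mu(G)=\df(G)-\df(G/e)-1\sim\frac a{45}\sim\frac n{360}$.
\end{proof}

\section{Subtrees can be smaller on average than connected sets}\label{sec:muav}

Every connected set counts once in $\av(G)$, whereas in $\mu(G)$ it is weighted by its number of spanning trees. We use this difference to build a cycle that connected sets often break by omitting a single vertex, while subtrees are pushed to break it in a path and omit more.

\begin{proof}[Proof of Theorem~\ref{thr:muav}]
Take disjoint cliques $C_0,\dots,C_{13}$ of order $d$, and let $A$ be the set of their vertices. For $1\le i\le13$, add a vertex $u_i$ adjacent to all vertices of $C_{i-1}$ and $C_i$. Call this graph $Q$. Let $H$ be obtained from $Q$ by joining a vertex $x\in C_0$ to a vertex $y\in C_{13}$ by a new path $P$ with six inner vertices.

There are two kinds of connected sets of $H$ that contain $A$. The first kind contains every $u_i$ and omits a possibly empty interval of inner vertices of $P$. There are $22$ such sets, and they omit $\sum_{j=1}^6j(7-j)=56$ vertices in total. The second kind contains $P$ and omits exactly one $u_i$, and there are $13$ such sets. The average number of omitted vertices is therefore
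\[\frac{56+13}{22+13}=2-\frac1{35},\]
whatever the value of $d$.

Now consider the subtrees of $H$ that contain $A$, and let $\tau$ be the number of spanning trees of $Q$. A subtree that misses an edge of $P$ consists of a spanning tree of $Q$ and one of the $28$ gaps in $P$. These $28\tau$ subtrees omit $56/28=2$ vertices on average.

A subtree that contains all edges of $P$ induces a two-component forest in $Q$ that separates $x$ from $y$ and omits at most one $u_i$. By Kirchhoff's formula, the number of spanning forests of this kind is $\tau$ times the effective resistance between $x$ and $y$ in $Q$. The graph $Q$ is a series of $14$ blocks, each of resistance at most $2/d$, so this number is at most $28\tau/d$. A forest that omits some $u_i$ becomes spanning when $u_i$ is attached as a leaf. So only $O(\tau/d)$ subtrees contain all edges of $P$. We may therefore fix $d$ such that the subtrees containing $A$ omit more than $2-\frac1{70}$ vertices on average.

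Let $H_\ell$ be obtained from $H$ by attaching $\ell$ leaves to every vertex of $A$. Write $\mu(H_\ell,x)$ and $\av(H_\ell,x)$ for the two averages restricted to subtrees and connected sets that contain $x$. In both families, a proportion $1-O(2^{-\ell})$ of the members contain $A$, and these members contain half of the leaves on average. Hence we can fix $\ell$ such that
\[\av(H_\ell,x)-\mu(H_\ell,x)>\frac1{100}.\]
Finally, let $G$ consist of $t$ copies of $H_\ell$ glued together at $x$. A subtree or connected set containing $x$ is chosen independently in each copy, so $\av(G,x)-\mu(G,x)>t/100$. In both families, at least $2^t$ members contain $x$ and only $O(t)$ avoid it. Thus $\av(G)-\mu(G)>t/100-o(1)$, while the order of $G$ is linear in $t$.
\end{proof}

\section{Trees do not maximise the average size of a connected set}\label{sec:maxav}

Cambie, Wagner and Wang~\cite{CWW} proved that the maximum of $\mu(T)=\av(T)$ over trees $T$ of order $n$ is $n-2\log_2n+O(1)$. Since $\frac83\log_3n<1.69\log_2n$, it suffices to prove the first statement of Theorem~\ref{thr:maxav}. The point is that a leaf doubles the number of connected sets at the cost of half an omitted vertex, whereas a $4$-cycle placed along a path triples it at the cost of only two thirds.

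\begin{proof}[Proof of Theorem~\ref{thr:maxav}]
Let $j=\lceil2\log_3n\rceil$ and $h=n-4j-1$. In a path $v_0v_1\cdots v_h$, replace each of the first $j$ and the last $j$ edges by two parallel paths of length $2$. The resulting graph $G$ has order $n$.

A connected set containing $v_0$ and $v_h$ contains every $v_i$, and at least one of the two middle vertices in each of the $2j$ four-cycles. There are $9^j$ such sets, and they omit $4j/3$ vertices on average.

More generally, let $0\le i,i'\le j$, and consider the connected sets whose first and last vertices among $v_0,\dots,v_h$ are $v_i$ and $v_{h-i'}$. There are at most $16\cdot3^{2j-i-i'}$ of them, and on average they omit at most $4j/3+3(i+i')$ vertices.

Every other connected set misses $v_j$ or $v_{h-j}$. A chain of $j$ four-cycles has $O(3^j)$ connected sets, so there are $O(n3^j)$ sets of this last kind, each omitting at most $n$ vertices. As $G$ has at least $9^j$ connected sets and $3^j\ge n^2$, we conclude that
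\[n-\av(G)\le\frac{4j}3+48\sum_{i,i'\ge0}\frac{i+i'}{3^{i+i'}}+O\Big(\frac{n^2}{3^j}\Big)=\frac83\log_3n+O(1).\qedhere\]
\end{proof}

\end{document}
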